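\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumitem}
\usepackage[letterpaper, margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Lb}{\overline{\mathcal{L}}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\tI}{\widetilde{I}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\title[Mori dream spaces and curves with cyclic action]{Mori Dream Spaces, Wonderful Varieties, and Rational Curves with Cyclic Action}
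\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli space of rational curves with an automorphism of order $r$ and $n$ light orbits is a Mori dream space if and only if $n(r-2)<r$, and we settle the analogue of the F-conjecture for it. We then turn to wonderful compactifications in general. The wonderful variety of a $3$-connected hyperplane arrangement is never a Mori dream space in dimension at least three, and exactly four irreducible complex reflection groups of rank at least three have a minimal wonderful model that is a Mori dream space.
\end{abstract}

\maketitle

\section{Introduction}

The birational geometry of a projective toric variety is governed by finite data: its Cox ring is a polynomial ring, and its cones of curves and of divisors are spanned by torus-invariant subvarieties. Because the Chow ring of $\Mb_{0,n}$ has a presentation of toric shape \cite{Keel}, it was long hoped that $\Mb_{0,n}$ would share this finiteness. The F-conjecture predicted that its cone of curves is generated by the one-dimensional boundary strata. Hu and Keel \cite{HK} asked whether it is a Mori dream space, that is, whether its Cox ring is finitely generated. Both hopes have now been disappointed. Alexeev \cite{Alexeev} disproved the F-conjecture for large $n$, and after work of Castravet--Tevelev \cite{CT} and others, Braun \cite{Braun} showed that $\Mb_{0,7}$ is not a Mori dream space.

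Some relatives of $\Mb_{0,n}$ are toric, notably the moduli spaces of Losev--Manin \cite{LM} and Batyrev--Blume \cite{BB}. Clader, Damiolini, Huang, Li, and Ramadas \cite{CDHLR} placed the latter in a family $\Lb^r_n$, which parameterizes rational curves with an automorphism of order $r$, one heavy orbit, and $n$ light orbits. These spaces are toric for $r=2$, and for every $r$ their boundary strata are encoded by a polytopal complex. This led the authors of \cite{CDHLR} to propose studying the F-conjecture and the finite generation of the Cox ring in this setting.

The main result of this paper answers both questions for all $r$ and $n$. We write $\Lb^r_n$ for any one of the isomorphic connected components of the moduli space.

\begin{thm}\label{thm:main}
Let $r\geq 2$ and $n\geq 1$.
\begin{enumerate}[label=(\alph*)]
\item The variety $\Lb^r_n$ is a Mori dream space if and only if $n(r-2)<r$; that is, if and only if $r=2$, or $n=1$, or $(r,n)=(3,2)$. In these cases it is log Fano, and in all others its pseudoeffective cone has infinitely many extremal rays.
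\item The cone of curves of $\Lb^r_n$ is generated by the one-dimensional boundary strata if and only if $r=2$ or $n=1$. For $r\geq 4$ and $n\geq 2$, it is not polyhedral.
\end{enumerate}
\end{thm}

\begin{remark}
The space $\Lb^r_n$ is a blow-up of $(\PP^1)^n$ determined by $r$ points on each factor. We prove part (a) more generally for $r_i$ arbitrary points on the $i$th factor, in which case the condition is $\sum_i(1-2/r_i)<1$. Thus, either at most one $r_i$ exceeds $2$, or exactly two do and they form the Schl\"afli symbol of a Platonic solid. See Theorem~\ref{thm:grid}.
\end{remark}

Both $\Mb_{0,n}$ and $\Lb^r_n$ are wonderful compactifications of complements of hyperplane arrangements, and all such compactifications have Chow rings of toric shape. The question of Hu and Keel therefore makes sense for any arrangement $\A$ in a complex projective space. Let $W_\A$ be its wonderful variety, obtained by blowing up all intersections of the hyperplanes \cite{DP}. We show that the answer is negative for every arrangement that cannot be decomposed into smaller ones as a direct sum or a $2$-sum, as soon as the dimension is at least three.

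\begin{thm}\label{thm:wonderful}
Let $\A$ be an essential hyperplane arrangement in $\PP^d$ with $d\geq 3$. If the matroid of $\A$ is $3$-connected, then the pseudoeffective cone of $W_\A$ has infinitely many extremal rays. In particular, $W_\A$ is not a Mori dream space.
\end{thm}

In fact, the conclusion holds whenever the matroid has one of four specific six-element matroids as a minor (Theorem~\ref{thm:minor}). Neither $d\geq 3$ nor $3$-connectivity can be weakened to $d\geq 2$ or to connectivity (Example~\ref{ex:sharp}).

The space $\Mb_{0,n}$ is not of the form $W_\A$, but is instead the smaller model $Y_\A$ in which only the irreducible intersections are blown up, for $\A$ the reflection arrangement of type $A_{n-2}$. For a complex reflection group $G$, write $Y_G$ and $W_G$ for the two models of its reflection arrangement. Our third theorem completes the answer to Hu and Keel's question for all such groups. Its type-$A$ case for $Y_G$ is due to Castravet \cite{Castravet} and Braun \cite{Braun}, and we use their results in the proof.

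\begin{thm}\label{thm:reflection}
Let $G$ be an irreducible complex reflection group of rank at least three. Then $Y_G$ is a Mori dream space if and only if $G$ is one of $A_3$, $A_4$, $B_3$, and $G_{25}$, and $W_G$ is a Mori dream space if and only if $G=A_3$.
\end{thm}

Two small cases illustrate what happens on either side of the threshold in Theorem~\ref{thm:main}.

\begin{example}
The surface $\Lb^3_2$ is the blow-up of $\PP^1\times\PP^1$ at a $3\times 3$ grid of points. Its boundary consists of six fibers and nine exceptional curves. Giving these the coefficients $2/3$ and $1/3$, respectively, produces an anticanonical divisor, from which it follows that $\Lb^3_2$ is log Fano. Nevertheless, the diagonal is a $(-1)$-curve that is not in the boundary, so the analogue of the F-conjecture already fails.
\end{example}

\begin{example}
The threefold $\Lb^3_3$ maps onto the blow-up of $\PP^3$ at the eight vertices of a cube. The quadrics through these vertices define an elliptic fibration with infinitely many rational sections, and each section is an extremal divisor. The same threefold is an image of $Y_{D_4}$. After passing to a generic fiber, a deformation of it is dominated by every variety in Theorem~\ref{thm:wonderful}.
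\end{example}

\subsection*{Future and related work}
That an elliptic fibration with infinitely many sections obstructs finite generation is a classical idea, which goes back to Nagata and was developed by Mukai \cite{Mukai} and Totaro \cite{Totaro}. The nets of quadrics with finitely many sections were classified by Prendergast-Smith \cite{PS}. Proposition~\ref{prop:box} is in essence a special case of his work, and we prove it directly in order to keep track of the field of definition. The strategy of mapping a moduli space onto a simpler variety is that of \cite{CT}. What is new here is that these obstructions are unavoidable: they occur for every position of the points or hyperplanes, and they account for every $\Lb^r_n$ that is not log Fano.

Two questions are left open. We do not know whether the cone of curves of $\Lb^3_n$ is polyhedral for $n\geq 3$. We also do not classify the Mori dream spaces $W_\A$ among line arrangements, or among arrangements that are not $3$-connected.

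\subsection*{Plan of the paper}
Section~\ref{sec:varieties} defines the varieties and collects some facts about cones of divisors, and Section~\ref{sec:elliptic} constructs the elliptic fibrations on which the negative results rest. Theorems~\ref{thm:wonderful} and~\ref{thm:reflection} are proved in Sections~\ref{sec:matroid} and~\ref{sec:groups}, respectively. In Section~\ref{sec:proof}, we prove Theorem~\ref{thm:main} together with its generalization.

\section{The moduli space and its relatives}\label{sec:varieties}

Unless another field is specified, we work over $\C$.

\subsection{The moduli space}

Let $\bA=(A_1,\dots,A_n)$ be a tuple of finite subsets of $\PP^1$, with $r_i:=|A_i|\geq 2$. A {\bf decorated subset} $\tI=(I,a)$ consists of a nonempty set $I\subseteq[n]=\{1,\dots,n\}$ and a point $a(i)\in A_i$ for each $i\in I$. It determines a subvariety
\[Z_{\tI}=\{x_i=a(i)\text{ for all }i\in I\}\subseteq(\PP^1)^n.\]

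\begin{definition}
Let $\beta\colon X_\bA\to(\PP^1)^n$ be the result of blowing up the strict transforms of all the $Z_{\tI}$ in order of increasing dimension, and let $E_{\tI}$ be the divisor corresponding to $Z_{\tI}$.
\end{definition}

Locally on $(\PP^1)^n$, the centers are coordinate subspaces and $\beta$ is the toric morphism given by the barycentric subdivision of an orthant. This description yields the following properties.
\begin{enumerate}[label={\bf(X\arabic*)}]
\item The $E_{\tI}$ form a simple normal crossings divisor, and they meet only when their decorated subsets are nested. The pullback of $\{x_i=p\}$, for $p\in A_i$, is the sum of the $E_{\tI}$ with $i\in I$ and $a(i)=p$. Moreover, $K_{X_\bA}=\beta^*K_{(\PP^1)^n}+\sum_{\tI}(|I|-1)E_{\tI}$.
\item The ideal of each $Z_{\tI}$ generates an invertible ideal on $X_\bA$.
\end{enumerate}

By the main theorem of \cite{CDLR}, we have $\Lb^r_n\cong X_{(\mu_r,\dots,\mu_r)}$, where $\mu_r$ is the set of $r$th roots of unity. Under this isomorphism, the boundary strata are the nonempty intersections of the divisors $E_{\tI}$.

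\subsection{Wonderful varieties}

An essential arrangement $\A$ in $\PP(U)$ is given by pairwise non-proportional nonzero linear forms $(x_e)_{e\in E}$ spanning $U^*$. Its matroid $M$ records their linear dependences; see \cite{Oxley} for matroid terminology. Each nonempty flat $F$ defines a linear projection of $\PP(U)$ by the forms $(x_e)_{e\in F}$.

\begin{definition}
The variety $W_\A$ is the closure of the graph of the product of all these projections. When $M$ is connected, $Y_\A$ is defined in the same way using only the connected flats.
\end{definition}

By \cite{DP}, these varieties are smooth, and they are obtained from $\PP(U)$ by blowing up the linear subspaces of the relevant flats in order of increasing dimension. For a line arrangement, $W_\A$ is the blow-up of all intersection points, and $Y_\A$ is the blow-up of those lying on at least three lines. The definition has two immediate consequences.
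\begin{enumerate}[label={\bf(W\arabic*)}]
\item For any nonempty $T\subseteq E$, the forms $(x_e)_{e\in T}$ generate an invertible ideal on $W_\A$.
\item If $\mathcal{B}\subseteq\A$ is a subarrangement, made essential, then there is a surjection $W_\A\to W_{\mathcal{B}}$. If both are connected, there are also surjections $W_\A\to Y_\A\to Y_{\mathcal{B}}$, because the closure of a connected set is a connected flat.
\end{enumerate}

\subsection{Cones of divisors}

A smooth projective variety $X$ is {\bf log Fano} if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample; by Kodaira's lemma, nef and big suffices. Log Fano varieties are Mori dream spaces \cite[Corollary 1.3.2]{BCHM}. On a Mori dream space, the nef cone and the pseudoeffective cone $\Eff(X)$ are polyhedral, and every nef divisor is semiample \cite{HK}.

\begin{lemma}\label{lem:image}
Let $f\colon X\to Y$ be a surjection of smooth projective varieties. If $X$ is a Mori dream space, has polyhedral nef cone, or has polyhedral pseudoeffective cone, then $Y$ has the same property.
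\end{lemma}
\begin{proof}
The first case is the main theorem of \cite{Okawa}. For the others, $f^*$ is injective on numerical classes, and a class is nef or pseudoeffective if and only if its pullback is. So the cones of $Y$ are linear sections of those of $X$.
\end{proof}

Call a prime divisor $D\subseteq X$ {\bf negative} if there is a class $\gamma$ with $D\cdot\gamma<0$ that is represented by irreducible curves sweeping out a dense subset of $D$. The next lemma is standard; compare \cite[Lemma 4.1]{CC}.

\begin{lemma}\label{lem:negative}
Distinct negative divisors span distinct extremal rays of $\Eff(X)$.
\end{lemma}
\begin{proof}
Every prime divisor other than $D$ lies in $P=\Eff(X)\cap\{\gamma\geq 0\}$. The cone $\R_{\geq0}D+P$ is closed, since $\Eff(X)$ contains no line, so it equals $\Eff(X)$. Some extremal ray is negative on $\gamma$, and this ray can only be $\R_{\geq0}D$. It contains no other prime divisor.
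\end{proof}

\begin{lemma}\label{lem:fano}
Let $\beta\colon X\to Z$ be a birational morphism of smooth projective varieties with $-K_Z$ ample. Let $B\sim_\Q -K_Z$ be effective, and write $K_X+B_X=\beta^*(K_Z+B)$. Suppose that the support of $\beta^*B$ has simple normal crossings and contains all exceptional divisors, and that each of its components has coefficient in $(0,1]$ in $B_X$. Then $X$ is log Fano.
\end{lemma}
\begin{proof}
For small rational $\varepsilon>0$, the divisor $\Delta=B_X-\varepsilon\beta^*B$ has coefficients in $(0,1)$, and $-(K_X+\Delta)\sim_\Q\varepsilon\beta^*B$ is nef and big.
\end{proof}

\section{Elliptic fibrations}\label{sec:elliptic}

\subsection{Two rational surfaces}

Let $S$ be a smooth rational surface of Picard rank $10$ with an elliptic fibration that has a section. We recall some facts from \cite{SS}. The fibration is relatively minimal, and every section is a $(-1)$-curve. The Euler numbers of the singular fibers sum to $12$. A multiplicative fiber with $m$ components has Euler number $m$, and an additive one has Euler number $m+1$. If there are $n_m$ multiplicative and $n_a$ additive fibers, the Shioda--Tate formula therefore says that the group of sections has rank
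\begin{equation}\label{eq:rank}
8-(12-n_m-2n_a)=n_m+2n_a-4.
\end{equation}
When this is positive, $\Eff(S)$ is not polyhedral by Lemma~\ref{lem:negative}, and neither is its dual, the nef cone.

\begin{proposition}\label{prop:plane}
Let $B_1,B_2\subseteq\C$ have three elements each, and let $S$ be the blow-up of $\PP^2$ at the nine points $B_1\times B_2\subseteq\C^2$. Then neither the nef cone nor the pseudoeffective cone of $S$ is polyhedral.
\end{proposition}
\begin{proof}
The nine points are the transverse intersection of the cubics $\prod_{b\in B_1}(x-b)$ and $\prod_{b\in B_2}(y-b)$, whose pencil is an elliptic fibration on $S$ with a section. Each of these two cubics consists of three concurrent lines, so it is an additive fiber of Euler number $4$. Since $4+4<12$, there is a further singular fiber, and \eqref{eq:rank} is positive.
\end{proof}

\begin{proposition}\label{prop:36}
Let $b_1,\dots,b_6\in\C$ be distinct, and let $S'$ be the blow-up of $\PP^1\times\PP^1$ at the ten points
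\[(\infty,b_1),\quad(\infty,b_2),\quad\text{and}\quad(0,b_j),\ (1,b_j)\ \text{ for }3\leq j\leq 6.\]
Then neither the nef cone nor the pseudoeffective cone of $S'$ is polyhedral.
\end{proposition}
\begin{proof}
Set $P=(y-b_1)(y-b_2)$ and $Q=(y-b_3)\cdots(y-b_6)$, and consider
\[\phi=x(x-1)P^2/Q.\]
The ten points are its points of indeterminacy. In suitable local coordinates, $\phi$ is a unit times $v^2/u^2$ at the first two and a unit times $v/u$ at the others. Hence $\phi$ is a morphism on $S'$, and the last eight exceptional curves are sections. Setting $w=(2x-1)P$ identifies the fiber $\phi=c$ birationally with $w^2=P^2+4cQ$, which has genus one for general $c$.

Let $F_p$ and $G_j$ be the strict transforms of $\{x=p\}$ and $\{y=b_j\}$. The fiber over $\infty$ is $2F_\infty+G_3+\dots+G_6$. All of its components are $(-2)$-curves, so it has type $I_0^*$. The fiber over $0$ is $F_0+F_1+2G_1+2G_2$, where $F_0$ and $F_1$ are disjoint $(-4)$-curves and $G_1$ and $G_2$ are disjoint $(-1)$-curves meeting each of them once. Contracting $G_1$ and $G_2$ gives a surface $S$ of Picard rank $10$, on which this fiber has type $I_2$.

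Suppose that \eqref{eq:rank} vanishes. Then there is exactly one more singular fiber, which is multiplicative with Euler number $12-6-2=4$. The zero section and the fiber components span a sublattice of finite index in the unimodular lattice $\Pic(S)$, so its discriminant is a square up to sign. But the fibers $I_0^*$, $I_2$, and $I_4$ give discriminant $4\cdot2\cdot4=32$. Thus \eqref{eq:rank} is positive, and Lemma~\ref{lem:image} finishes the proof.
\end{proof}

\subsection{Boxes}

In this subsection, $K$ is any field of characteristic zero.

\begin{definition}
A {\bf box} in $\PP^3_K$ consists of three pairs of linear forms $\{u_i,v_i\}$ such that both forms of any one pair, together with one form from each of the other pairs, are linearly independent. Choosing one form from each pair cuts out a point, called a {\bf vertex} of the box.
\end{definition}

The definition ensures that the eight vertices are distinct. They are the transverse intersection of the three quadrics $q_i=u_iv_i$.

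\begin{proposition}\label{prop:box}
Let $V$ be the blow-up of $\PP^3_K$ at the vertices of a box. Then infinitely many prime divisors on $V$ remain prime and are negative over $\overline{K}$.
\end{proposition}
\begin{proof}
The net of quadrics defines a morphism $\phi=(q_1:q_2:q_3)\colon V\to\PP^2$, and $-K_V=2\phi^*\OO(1)$. Each fiber is isomorphic to a curve cut out by two quadrics of the net. Hence $\phi$ is flat, and its generic fiber is a smooth curve of genus one. The exceptional divisor over each vertex is a section.

Let $p_1,\dots,p_4$ be the vertices in the plane $u_1=0$. We claim that some $p_j-p_1$ has infinite order in the Picard group of the generic fiber. If not, there is an $m\geq 1$ that kills all of them.

Consider the fiber over a general geometric point $(0:a:b)$, which is the curve $u_1v_1=bq_2-aq_3=0$. The quadrics $q_2$ and $q_3$ have no common zero on the line $u_1=v_1=0$, so $bq_2-aq_3$ vanishes at two distinct points of it. The fiber is therefore a union of two smooth conics $C\subseteq\{u_1=0\}$ and $C'\subseteq\{v_1=0\}$, meeting at two nodes. The points $p_j$ lie on $C$ and are not nodes.

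By semicontinuity, $\OO(mp_j-mp_1)$ has a nonzero section on $C\cup C'$. Since it has degree zero on both components, it is trivial. In the coordinate on $C$ for which the nodes are $0$ and $\infty$ and $p_1=1$, this says that each $p_j$ is an $m$th root of unity. It follows that the cross-ratio of $p_1,\dots,p_4$ on $C$ takes only finitely many values as $(a:b)$ varies. However, $C$ moves in the pencil of conics through these four points, no three of which are collinear, and the cross-ratio is a coordinate on that pencil. This contradiction proves the claim.

The generic fiber thus has infinitely many rational points. The closure of each is a geometrically irreducible divisor $D\subseteq V$ mapping birationally to $\PP^2$, and $D\to\PP^2$ is an isomorphism outside a finite subset of $\PP^2$. Over $\overline{K}$, take a general line $\Lambda\subseteq\PP^2$. Then $S=\phi^{-1}(\Lambda)$ is smooth, and $\gamma=D\cap S$ maps isomorphically to $\Lambda$. Adjunction gives $K_S=-\phi^*\OO(1)|_S$, so $K_S\cdot\gamma=-1$ and
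\[D\cdot\gamma=(\gamma^2)_S=-1.\]
These curves sweep out a dense subset of $D$ as $\Lambda$ varies, so $D$ is negative.
\end{proof}

\section{Combinatorics of the matroid}\label{sec:matroid}

The proof of Theorem~\ref{thm:wonderful} has two steps. We first show that a box can be detected in a minor of the matroid, and then that every $3$-connected arrangement of rank at least four has such a minor.

\begin{definition}
A {\bf box matroid} is a simple matroid of rank four on six points, no three of which are collinear and no five of which are coplanar.
\end{definition}

\begin{lemma}\label{lem:pairs}
Six linear forms realizing a box matroid can be grouped into pairs so as to form a box.
\end{lemma}
\begin{proof}
Call a pair special if the other four points are coplanar. Two special pairs are disjoint, since otherwise their complements would share three points, and the plane spanned by these would contain five. Partition the six points into three pairs, including all the special ones. Removing two points from different pairs then leaves a basis, which is the definition of a box.
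\end{proof}

The proof shows that there are four box matroids, according to the number of special pairs. They range from the uniform matroid $U_{4,6}$ to the graphic matroid of $K_{2,3}$.

\begin{thm}\label{thm:minor}
If the matroid $M$ of $\A$ has a box matroid as a minor, then $\Eff(W_\A)$ is not polyhedral.
\end{thm}
\begin{proof}
Write the minor as $(M/C)|S$, where $C$ is independent and disjoint from $S$. By {\bf(W2)} and Lemma~\ref{lem:image}, we may assume that $E=C\cup S$, so that $\dim U=|C|+4$. Set $W=W_\A$.

Fix $e\in S$. The forms indexed by $C\cup\{e\}$ are independent, and by {\bf(W1)} they define a surjective morphism $W\to\PP^{|C|}$. The function field of the target is $K=\C(t_c\mid c\in C)$, where $t_c=x_c/x_e$. The generic fiber $W_K$ maps birationally onto the projectivization of the four-dimensional space
\[U_t=\{x_c=t_cx_e\text{ for all }c\in C\}\subseteq U\otimes K.\]

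When all $t_c$ are set to zero, the restrictions of the forms $(x_s)_{s\in S}$ to this subspace realize $(M/C)|S$, so they form a box by Lemma~\ref{lem:pairs}. Being a box amounts to the nonvanishing of certain determinants, which are polynomials in the $t_c$. Hence the same forms give a box in $\PP(U_t)$. Let $V$ be the blow-up of its vertices.

The ideal of each vertex is generated by three of the forms $x_s$. By {\bf(W1)}, these generate an invertible ideal on $W$, and thus on $W_K$. We obtain a birational morphism $W_K\to V$. Restriction, pushforward, and extension of scalars now define a linear map
\[\rho\colon N^1(W)_\R=\Pic(W)_\R\longrightarrow\Pic(W_K)_\R\longrightarrow\Pic(V)_\R\longrightarrow N^1(V_{\overline{K}})_\R.\]
It takes effective divisors to effective divisors, so $\rho(\Eff(W))\subseteq\Eff(V_{\overline K})$. Conversely, every prime divisor on $V$ is the image of a prime divisor on $W$, namely the closure of its strict transform. By Proposition~\ref{prop:box} and Lemma~\ref{lem:negative}, the cone $\rho(\Eff(W))$ therefore contains infinitely many extremal rays of $\Eff(V_{\overline K})$. These are also extremal in $\rho(\Eff(W))$, so neither this cone nor $\Eff(W)$ is polyhedral.
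\end{proof}

Recall that a matroid is {\bf $3$-connected} if, for $k=1$ and $k=2$, there is no partition $E=E_1\sqcup E_2$ with $|E_1|,|E_2|\geq k$ and $\rk E_1+\rk E_2-\rk E<k$.

\begin{proposition}\label{prop:3conn}
Every $3$-connected matroid of rank at least four that is realizable over $\C$ has a box matroid as a minor.
\end{proposition}
\begin{proof}
Tutte's Wheels-and-Whirls Theorem \cite[Theorem 8.8.4]{Oxley} states that a $3$-connected matroid with at least four elements, other than a wheel or a whirl, has a $3$-connected single-element deletion or contraction. A wheel or whirl of rank at least five has one of rank four as a minor. We may therefore assume that the rank is exactly four, and view $E$ as a set of distinct points spanning $\PP^3$.

Let $P$ be a plane spanned by points of $E$. Applying $3$-connectivity to the partition $(E\cap P)\sqcup(E\setminus P)$ shows that
\begin{equation}\label{eq:star}
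E\setminus P\text{ contains three non-collinear points.}
\end{equation}
In particular, $|E|\geq 6$. By a quadrangle, we mean four coplanar points of $E$ no three of which are collinear.

Suppose first that there is a quadrangle $Q$, spanning a plane $P$, and choose three points as in \eqref{eq:star}. The three lines joining them meet $P$ in three distinct collinear points, which cannot all belong to $Q$. So there are $u,v\in E\setminus P$ whose line misses $Q$, and no three points of $Q\cup\{u,v\}$ are collinear. Any five of these six points include three points of $Q$, which span $P$, as well as a point outside $P$. Hence $Q\cup\{u,v\}$ is a box matroid.

Now suppose that there is no quadrangle. Call a line long if it contains at least three points of $E$. Any two long lines are skew, because two coplanar ones would contain a quadrangle. Form $E'\subseteq E$ by keeping two points from each long line, together with all points that lie on no long line. No three points of $E'$ are collinear, and hence no four are coplanar. If $|E'|\geq 6$, we have found $U_{4,6}$. Otherwise $E'\neq E$, so there is a long line $\ell$. The set $E\setminus\ell$ lies in the span of $E'\setminus\ell$, which has at most three points. Then $E$ is contained in the union of $\ell$ and a plane spanned by points of $E$, contradicting \eqref{eq:star}.
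\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wonderful}]
The matroid of $\A$ has rank $d+1\geq 4$, so the theorem follows from Proposition~\ref{prop:3conn} and Theorem~\ref{thm:minor}.
\end{proof}

\begin{example}\label{ex:sharp}
Let $\A$ consist of $m$ general hyperplanes in $\PP^d$, and let $B$ be their sum with coefficients $(d+1)/m$. In the notation of Lemma~\ref{lem:fano}, the divisor of $W_\A$ corresponding to an intersection of $j\leq d$ hyperplanes has coefficient $j(d+1)/m-(j-1)$ in $B_X$. For $m=d+2$, this equals $1-j/(d+2)$, so there are connected arrangements of every dimension for which $W_\A$ is log Fano. For $(d,m)=(2,5)$, the coefficients are $3/5$ and $1/5$, so there is a $3$-connected line arrangement for which $W_\A$ is log Fano.
\end{example}

\section{Combinatorics of the complex reflection groups}\label{sec:groups}

We use the Shephard--Todd classification. The intersection lattices and parabolic subgroups of the exceptional groups are tabulated in \cite[Appendix C]{OT}. We begin with the groups to which all the remaining negative cases reduce.

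\begin{lemma}\label{lem:minimal}
The variety $Y_G$ is not a Mori dream space if $G$ is $G(r,r,3)$ with $r\geq 3$, or one of $G_{24}$, $G_{27}$, $D_4$, $G_{32}$, and $H_3$.
\end{lemma}
\begin{proof}
In each case, $Y_G$ maps onto the blow-up of $\PP(U)$ at any set of points corresponding to connected flats. By Lemma~\ref{lem:image}, it suffices to find one such blow-up that is not a Mori dream space.

\emph{The groups $G(r,r,3)$.} The reflecting lines are $x_i=\zeta x_j$ with $\zeta\in\mu_r$. Every $(\zeta:\zeta':1)$ with $\zeta,\zeta'\in\mu_r$ is a triple point, so Proposition~\ref{prop:plane} applies.

\emph{The groups $G_{24}$ and $G_{27}$.} These line arrangements have no double points, and each has two points $p$ and $q$ lying on at least four lines. Choose three lines through $p$ and three through $q$, none equal to $\overline{pq}$. Their nine intersection points are blown up in $Y_G$. In coordinates for which $p=(1:0:0)$ and $q=(0:1:0)$, they form a grid as in Proposition~\ref{prop:plane}.

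\emph{The group $D_4$.} The reflecting planes are $x_i=\pm x_j$, and the eight points $(1:\pm1:\pm1:\pm1)$ are flats of type $A_3$. They are the vertices of the box with pairs $\{x_i-x_1,x_i+x_1\}$ for $i=2,3,4$, so Proposition~\ref{prop:box} applies.

\emph{The group $G_{32}$.} The $40$ roots define points of $\PP^3$, each of which is a flat of type $G_{25}$. In standard coordinates, these include $p=(0:0:0:1)$ and the nine points $(1:\zeta:\zeta':0)$ with $\zeta,\zeta'\in\mu_3$. Let $V$ be the blow-up of these ten points, and let $S$ be the blow-up of the plane $x_4=0$ at the last nine. A form of degree $d$ with multiplicity $d$ at $p$ is simply a form in $x_1,x_2,x_3$. Thus, the Cox ring of $S$ is the part of the Cox ring of $V$ graded by the subgroup of classes
\[d(H-E_p)-\textstyle\sum_{k=1}^9m_kE_k.\]
It would be finitely generated if the Cox ring of $V$ were, contrary to Proposition~\ref{prop:plane}.

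\emph{The group $H_3$.} The points to be blown up are the fivefold and threefold axes of an icosahedron. Take its vertices to be the cyclic permutations of $(0,\pm1,\pm\varphi)$, where $\varphi$ is the golden ratio. The cyclic permutations of $(0,\pm\varphi^2,1)$ then span threefold axes. Let $S$ be the blow-up of the nine cyclic permutations of the points
\[(0:\lambda:1),\qquad\lambda\in\{\varphi^{-1},\varphi^2,-\varphi^2\}.\]
The strict transform of the coordinate triangle is an anticanonical cycle of three $(-2)$-curves, so $-K_S$ is nef.

If $-K_S$ were semiample, there would be a form $f$ of some degree $3m>0$, vanishing to order $m$ at the nine points and not vanishing identically on any side of the triangle. Its restriction to $x_1=0$ would be a nonzero multiple of $\prod_\lambda(x_2-\lambda x_3)^m$, and similarly for the other sides. Writing $f_i$ for the coefficient of $x_i^{3m}$ in $f$, we would find
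\[|f_3/f_2|=|f_1/f_3|=|f_2/f_1|=\varphi^{3m}.\]
This is impossible, since the product of the three ratios is $1$. Hence $S$ is not a Mori dream space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reflection}]
We first consider the four groups in the statement. The varieties $Y_{A_3}=\Mb_{0,5}$ and $Y_{A_4}=\Mb_{0,6}$ are Mori dream spaces; see \cite{Castravet} for the latter. The surface $Y_{B_3}$ is the blow-up of the three coordinate points and the four points $(1:\pm1:\pm1)$. No four of these are collinear and no conic contains all seven, so $Y_{B_3}$ is a weak del Pezzo surface and hence log Fano. The arrangement of $G_{25}$ consists of the twelve lines in the singular members of the Hesse pencil, and $Y_{G_{25}}$ is the blow-up of the nine base points. This is an extremal rational elliptic surface, and such surfaces have finitely generated Cox rings \cite{AGL}.

By {\bf(W2)} and Lemma~\ref{lem:image}, a group $G$ is excluded as soon as its arrangement contains that of $A_5$, for which $Y_{A_5}=\Mb_{0,7}$ is not a Mori dream space \cite{Braun}, or that of a group in Lemma~\ref{lem:minimal}. The following table covers all the remaining irreducible groups of rank at least three.
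\[
\begin{array}{l|l}
\text{group}&\text{subarrangement}\\\hline
A_n\ (n\geq5)&A_5\\
G(r,p,n)\ (r\geq3,\ n\geq3)&G(r,r,3)\\
B_n,\ D_n\ (n\geq4),\ F_4,\ E_6,\ E_7,\ E_8&D_4\\
H_3,\ H_4&H_3\\
G_{26},\ G_{33},\ G_{34}&G(3,3,3)\\
G_{29},\ G_{31}&G(4,4,3)\\
G_{24},\ G_{27},\ G_{32}&\text{itself}
\end{array}
\]
This proves the statement about $Y_G$.

Since $W_G$ maps onto $Y_G$, only the same four groups need to be examined for $W_G$. The surface $W_{A_3}$ is the blow-up of four general points and the three diagonal points of their quadrangle, so it is isomorphic to $Y_{B_3}$. The matroid of $A_4$ is that of the complete graph $K_5$, which contains $K_{2,3}$, so Theorem~\ref{thm:minor} applies. The intersection points of the $B_3$ arrangement include the grid $\{0,\pm1\}^2$. Those of the $G_{25}$ arrangement include the grid $\mu_3^2$, each point of which lies on two of the lines $x_1+\zeta x_2+\zeta'x_3=0$ with $\zeta,\zeta'\in\mu_3$. In these last two cases, Proposition~\ref{prop:plane} applies.
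\end{proof}

\section{Proof of Theorem~\ref{thm:main} and enhancements}\label{sec:proof}

We return to the varieties $X_\bA$. For $I\subseteq[n]$, set
\[\delta(I)=\sum_{i\in I}\Big(1-\frac{2}{r_i}\Big).\]
The following lemma connects these varieties to the examples of Section~\ref{sec:elliptic}.

\begin{lemma}\label{lem:toPk}
Suppose that $\infty\in A_i$ for $1\leq i\leq k$. Then $(1:x_1:\dots:x_k)$ defines a surjective morphism from $X_\bA$ to the blow-up of $\PP^k$ at any subset of $\prod_{i=1}^k(A_i\setminus\{\infty\})$.
\end{lemma}
\begin{proof}
Fix a point of $X_\bA$, and let $I$ be the set of $i\leq k$ for which $x_i=\infty$ there. By {\bf(X2)}, any two of the functions $1/x_i$ with $i\in I$ generate an invertible ideal in the local ring, so one of the two divides the other. If $I\neq\emptyset$, it follows that for some $j\in I$ all the ratios $x_i/x_j$ are regular. The map to $\PP^k$ is thus a morphism, and it sends such points to the hyperplane at infinity. The ideal of a finite grid point therefore pulls back to the ideal generated by that of the corresponding $Z_{\tI}$. This is invertible by {\bf(X2)}, so the morphism lifts to the blow-up.
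\end{proof}

\begin{thm}\label{thm:grid}
For any $\bA$ with $n\geq 1$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\delta([n])<1$;
\item $X_\bA$ is log Fano;
\item $X_\bA$ is a Mori dream space;
\item $\Eff(X_\bA)$ is polyhedral;
\item $-K_{X_\bA}$ is big.
\end{enumerate}
Furthermore, if $1/r_i+1/r_j\leq 1/2$ for some $i\neq j$, then the nef cone of $X_\bA$ is not polyhedral.
\end{thm}
\begin{proof}
Let $B$ be the sum of the divisors $\{x_i=p\}$ over all $i\in[n]$ and $p\in A_i$, with coefficients $2/r_i$. This is an anticanonical $\Q$-divisor on $(\PP^1)^n$. By {\bf(X1)}, the divisor $B_X$ of Lemma~\ref{lem:fano} is
\begin{equation}\label{eq:K}
B_X=\sum_{\tI}\big(1-\delta(I)\big)E_{\tI}\ \sim_\Q\ -K_{X_\bA}.
\end{equation}
Since $0\leq\delta(I)\leq\delta([n])$, that lemma shows that (i) implies (ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) and (ii)$\Rightarrow$(v) hold in general.

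Next, we prove the final assertion, together with the failure of (iv) under the same hypothesis. After reordering, either $r_1,r_2\geq 4$, or $r_1=3$ and $r_2\geq 6$. In the first case, choose coordinates with $\infty\in A_1$ and $\infty\in A_2$. By Lemma~\ref{lem:toPk}, $X_\bA$ maps onto a surface as in Proposition~\ref{prop:plane}. In the second case, choose coordinates with $A_1=\{0,1,\infty\}$ and $\infty\notin A_2$. By {\bf(X2)}, $X_\bA$ maps onto a surface as in Proposition~\ref{prop:36}. In either case, Lemma~\ref{lem:image} shows that neither the nef cone nor the pseudoeffective cone of $X_\bA$ is polyhedral.

Now suppose that $\delta([n])\geq 1$. If at most two of the $r_i$ exceed $2$, then exactly two do, and we are in the situation of the previous paragraph. Otherwise, we may assume that $A_1$, $A_2$, and $A_3$ all contain $\{0,1,\infty\}$. Lemma~\ref{lem:toPk} then maps $X_\bA$ onto the blow-up of $\PP^3$ at $\{0,1\}^3$, which is the set of vertices of the box with pairs $\{x_i,x_i-x_0\}$. By Proposition~\ref{prop:box} and Lemmas~\ref{lem:image} and~\ref{lem:negative}, (iv) fails. Hence (iv) implies (i).

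Finally, choose coordinates with $\infty\notin A_i$ for all $i$, and set $P_i(x)=\prod_{p\in A_i}(x-p)$. A general point of $(\PP^1)^n$ lies on an irreducible component $C$ of a curve
\[P_1(x_1)=c_2P_2(x_2)=\dots=c_nP_n(x_n),\qquad c_i\in\C^*.\]
The curve $C$ dominates each factor. Wherever one coordinate $x_i$ lies in $A_i$, they all do, and each $x_i$ is a local coordinate on $C$. The strict transform of $C$ therefore meets some $E_{\tI}$ with $I=[n]$, and none with $I\neq[n]$. By \eqref{eq:K}, the degree of $-K_{X_\bA}$ on it is a positive multiple of $1-\delta([n])$. A big divisor has positive degree on every curve through a general point, so (v) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\Lb^r_n$, we have $\delta([n])=n(r-2)/r$. Part (a) thus follows from Theorem~\ref{thm:grid}. So does the second sentence of part (b), because the cone of curves is dual to the nef cone.

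It remains to prove the first sentence of part (b). If $n=1$, then $\Lb^r_n\cong\PP^1$ is itself a stratum. If $r=2$, then $\Lb^r_n$ is toric and its boundary strata are the torus-invariant subvarieties \cite{BB}, so the one-dimensional ones generate the cone of curves.

Suppose that $r\geq 3$ and $n\geq 2$. By {\bf(X2)}, the first two coordinates define a surjection $\pi\colon\Lb^r_n\to\Lb^r_2$. A one-dimensional stratum is an intersection of $n-1$ divisors $E_{\tI}$ whose index sets are nested, and the largest of these sets contains $1$ or $2$. Hence $\pi$ maps the stratum into the boundary of $\Lb^r_2$. If such strata generated the cone of curves of $\Lb^r_n$, then the boundary curves would generate that of $\Lb^r_2$, and so every irreducible curve outside the boundary would have nonnegative self-intersection. But the diagonal of $\PP^1\times\PP^1$ passes through $r$ points of $\mu_r\times\mu_r$. Its strict transform is not in the boundary and has self-intersection $2-r<0$, a contradiction.
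\end{proof}

\end{document}
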